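# Scalar Charges of Neutron Stars: A Comparison Theorem and a Sharp Upper Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the scalar-tensor theory of Damour and Esposito-Farèse, the scalar charge $\alpha_A$ of a neutron star is related to its binding energy in a way that depends little on the equation of state. The evidence has come from numerical solutions and from truncated series for two model stars. We derive exact relations for every static spherical fluid star with $\tilde\rho\ge3\tilde P\ge0$ in the full nonlinear theory with $\beta_0<0$. First, at fixed relativistic binding energies, the charge increases with central condensation. Constant density and Tolman VII profiles therefore bound all profiles between them, to all orders. In the weak-field limit we obtain optimal bounds for every equation of state with adiabatic index at least 2. Second, a virial identity gives the charge of a spontaneously scalarized star in closed form, up to a factor confined to a 2.3% interval for an explicit class of profiles. Third, every spontaneously scalarized star in our setting obeys $|\alpha_A|\le\frac12\sqrt{|\beta_0|}$, and the coefficient $\frac12$ is optimal.

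## I. Introduction

Neutron stars test gravity in a regime that solar system experiments cannot reach. A standard example is the theory of Damour and Esposito-Farèse [1], which has two parameters $(\alpha_0,\beta_0)$. For $\beta_0\lesssim-4.35$ a neutron star can scalarize spontaneously, acquiring a large charge $\alpha_A$ even when $\alpha_0=0$ [1,2]. This charge sources dipole radiation, which pulsar timing constrains tightly [3].

Scalar charges are usually computed numerically for each equation of state (EoS) [4]. Horbatsch and Burgess [5] solved the linear problem for constant density stars. Yagi and Stepniczka [6] obtained Padé-resummed charges for the Tolman VII density profile and discovered a quasi-universal relation between $\alpha_A$ and the binding energy $\Omega_A$. They supported it by comparing the Tolman VII and constant density series at second order, and left its explanation open. For spontaneous scalarization, their formula in terms of $\Omega_A$ gave only the order of magnitude.

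Recent work has expanded the scalarized branch about its onset [7,8]. In particular, Cembranos [8] found numerically that the most easily scalarized star has $\alpha_A\simeq\frac12\sqrt{|\beta_0|-4.35}$ for eight nuclear EoSs, with no explanation of the factor $\frac12$.

The goal of this paper is to replace expansions and model stars by statements valid for whole classes of stars at any scalar amplitude. We reduce the scalar equation exactly to a variational problem and combine it with a virial identity. The tools are classical: Rayleigh–Ritz estimates, majorization [9], and a spherical analogue of the virial theorem of Gourgoulhon and Bonazzola [10].

Our findings are as follows.

1. For a scalar field without nodes, $\alpha_0(1-2s)/\alpha_A=\mathcal R(u;W)$. Here $s$ and $u/|\beta_0|$ are relativistic binding energies and $W$ is a condensation profile. The function $\mathcal R$ is monotone in $W$, which gives two-sided bounds [Eqs. (14) and (19)].
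2. For $\alpha_0=0$, the charge obeys $\kappa\alpha_A^2+\sigma=2|\beta_0|s(1-2s)$, with explicit bounds on the shape factors $\kappa$ and $\sigma$ [Eqs. (23)–(25)].
3. Spontaneous charges satisfy $|\alpha_A|\le\frac12\sqrt{|\beta_0|}$, with an optimal coefficient [Eq. (27)].

Section II sets up the equations and Sec. III derives these results. Section IV compares them with earlier work, and Sec. V concludes. Three technical arguments are given in the appendices. We set $c=G=1$.

## II. Scalar-Tensor Theories and Neutron Stars

### A. Theory

The Einstein-frame field equations are [1]
$$
R_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+8\pi\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\lambda{}_\lambda\right),\qquad \Box\varphi=-4\pi\alpha\,T^\lambda{}_\lambda .\tag{1}
$$
Matter couples to $A^2g_{\mu\nu}$, where $A=e^{\beta_0\varphi^2/2}$ and $\alpha=\beta_0\varphi$. We write $b=-\beta_0>0$. Far from a star of mass $M_A$, the field is $\varphi=\varphi_0-\alpha_AM_A/r+\dots$, and $\alpha_0=\beta_0\varphi_0$.

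### B. Neutron Stars

We consider static, spherical, asymptotically flat perfect-fluid stars with a regular center and a finite radius. The Jordan-frame energy density $\tilde\rho$ and pressure $\tilde P$ are bounded and piecewise continuous. Throughout we assume
$$
\tilde\rho\ge3\tilde P\ge0,\qquad \tilde\rho\not\equiv3\tilde P .\tag{2}
$$
No EoS is imposed.

We write the metric as
$$
ds^2=-e^{-2\Phi}dt^2+e^{2\Phi}\left(d\xi^2+Y^2d\Omega^2\right),
$$
so the areal radius is $r=Ye^{\Phi}$. With primes denoting $d/d\xi$, define
$$
P=4\pi r^2A^4\tilde P,\qquad \tau=4\pi r^2A^4(\tilde\rho-3\tilde P),\qquad m=-Y^2\Phi',\qquad q=Y^2\varphi' .
$$
The Ricci tensor of $\gamma_{ij}dx^idx^j=d\xi^2+Y^2d\Omega^2$ equals $2\partial_i\Phi\partial_j\Phi+2\partial_i\varphi\partial_j\varphi-4PY^{-2}\gamma_{ij}$. Equations (1) become
$$
m'=\tau+6P,\qquad q'=\alpha\tau,\tag{3}
$$
$$
Y'^2=1+2P+\frac{m^2+q^2}{Y^2},\qquad YY''=2P-\frac{m^2+q^2}{Y^2}.\tag{4}
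$$
They imply the equilibrium condition $(P/Y^2)'=-(mm'+qq')/Y^4$. At the center $Y=m=q=0$ and $Y'=1$. At infinity $\Phi\to0$, $m\to M_A$ and $q\to\alpha_AM_A$.

Equation (4) gives $j\equiv Y'-1\ge0$. We use the harmonic function $H(\xi)=\int_\xi^\infty d\xi/Y^2$ in place of $1/r$. Integrals with measure $dH$ run over $0<H<\infty$.

### C. Binding Energies

The first energy is a pressure integral:
$$
s=\frac3{M_A}\int P\,d\xi,\qquad T\equiv\int\tau\,d\xi=(1-2s)M_A .\tag{5}
$$
Hence $0\le s<\frac12$. Let $x(\xi)=T^{-1}\int_0^\xi\tau\,d\xi$ be the enclosed fraction of the trace. The other two energies are
$$
\omega=T\int x^2\,dH,\qquad E_g=\int m^2\,dH-\int j^2\,d\xi .\tag{6}
$$
For a Newtonian star with a negligible scalar field, $x$ is the mass fraction and $H=1/r$. All three energies then reduce to the binding energy of Ref. [6]:
$$
2s=\omega=E_g/M_A=-2\Omega_A/M_A .\tag{7}
$$

Regard $H$ as a nonincreasing function of $x$, with a jump wherever $\tau$ vanishes on an interval. The *condensation profile* is
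$$
W(x)=\frac{2T}{\omega}\int_0^xyH(y)\,dy,\qquad W(1)=1 .\tag{8}
$$
It is the fraction of $\omega$ held by the innermost fraction $x$ of the star. We call $W_2$ *more condensed* than $W_1$ if $W_2\ge W_1$ everywhere. Since $H$ is nonincreasing, every star has $W\ge x^2$, which is the profile of a thin shell.

## III. Analytic Scalar Charges

### A. Formalism

We have $\alpha'=-bq/Y^2$ and $q=T\int_0^x\alpha\,dx$. Integrating from infinity gives
$$
\alpha=\alpha_0+bK\alpha,\qquad (Kf)(x)=T\int_0^1H(\max(x,y))f(y)\,dy .\tag{9}
$$
This equation is exact, because $K$ is built from the actual star, including all backreaction. The kernel is square integrable since $H=O(x^{-1/3})$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$, and put $F(x)=\int_0^xf$. Then
$$
\langle f,Kf\rangle=T\int F^2\,dH=\omega\int_0^1\frac{fF}{x}\,dW\ \ge0 .\tag{10}
$$
The mean of $\alpha$ and its normalized second moment are
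$$
\bar\alpha=\int_0^1\alpha\,dx=\frac{\alpha_A}{1-2s},\qquad \kappa=\frac{\|\alpha\|^2}{\bar\alpha^2}\ge1 .\tag{11}
$$

Set $u=b\omega$, and define
$$
\mathcal R(u;W)=\inf_f\left[\int_0^1f^2dx-u\int_0^1\frac{fF}{x}\,dW\right].\tag{12}
$$
The infimum runs over nonnegative, nonincreasing $f\in L^2$ with $\int f=1$.

Suppose the star is *nodeless*, meaning that $\varphi$ has no zero, and choose the sign so that $\alpha>0$. Then $q\ge0$, $\alpha$ is nonincreasing, and $\alpha_0\ge0$. The elementary inequality
$$
2f(x)f(y)\le f(x)^2\frac{\alpha(y)}{\alpha(x)}+f(y)^2\frac{\alpha(x)}{\alpha(y)}
$$
gives $b\langle f,Kf\rangle\le\int f^2\,(bK\alpha)/\alpha\le\|f\|^2$. Thus $1-bK\ge0$.

Any admissible $f$ can be written as $\alpha/\bar\alpha+\eta$ with $\int\eta=0$. By Eq. (9),
$$
\langle f,(1-bK)f\rangle=\alpha_0/\bar\alpha+\langle\eta,(1-bK)\eta\rangle .
$$
The infimum in Eq. (12) is therefore attained at $f=\alpha/\bar\alpha$, and
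$$
\frac{\alpha_0(1-2s)}{\alpha_A}=\mathcal R(u;W).\tag{13}
$$
In particular $\mathcal R\ge0$, and the choice $f=1$ shows that $u\le1$.

### B. Comparison Theorem

For admissible $f$, both $f$ and $F/x$ are nonnegative and nonincreasing, and so is their product. The integral of such a function against $dW$ can only increase when $W$ increases. Hence $\mathcal R$ is nonincreasing in $W$, and we obtain our first result.

**Result 1.** *For any $\alpha_0$, a nodeless star with $W_1\le W\le W_2$ satisfies*
$$
\mathcal R(u;W_2)\ \le\ \frac{\alpha_0(1-2s)}{\alpha_A}\ \le\ \mathcal R(u;W_1).\tag{14}
$$

Any flat-space density profile defines a reference $W$. Its $\mathcal R$ follows from solving Eq. (9) with $H=1/r$, up to the first zero $u_*$ of $\mathcal R$. For $u>u_*$, the solution at $u_*$ is a trial function that makes $\mathcal R$ negative.

A thin shell has $\mathcal R=1-u$. For constant density (CD), $W=x^{5/3}$ and $\alpha\propto\sin(kr)/r$ in units of the radius. This gives
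$$
\mathcal R_{\rm CD}=\frac{k^3}{3(\tan k-k)},\qquad k^2=\frac{5u}{2}.\tag{15}
$$
For the Tolman VII density $\propto1-r^2$ [11], the function $y=r\alpha$ obeys $y_{rr}=-k^2(1-r^2)y$ with $k^2=21u/4$. Therefore
$$
\mathcal R_{\rm Tol}=\frac{7u}{10}\,\frac{y_r(1)}{y(1)-y_r(1)},\qquad y=re^{-kr^2/2}\,{}_1F_1\!\left(\tfrac{3-k}4;\tfrac32;kr^2\right).\tag{16}
$$

Elementary bounds are available for every profile. Let $U=K1$, which has mean $\omega$, and define
$$
v=\|U/\omega-1\|^2,\qquad \gamma=\frac{U(0)}{\omega}-1=\frac12\int_0^1\frac{dW}{x}-1 .
$$
The last form shows that $\gamma$ increases with $W$.

Write $f=1+\eta$ with $\int\eta=0$. The Cauchy–Schwarz inequality gives $(\int_0^x\eta)^2\le x(1-x)\|\eta\|^2$, so Eq. (10) implies $b\langle\eta,K\eta\rangle\le\gamma u\|\eta\|^2$. The functional in Eq. (12) equals
$$
1-u-2u\langle\eta,U/\omega-1\rangle+\langle\eta,(1-bK)\eta\rangle .
$$
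Minimizing over $\|\eta\|$ bounds it from below. The admissible choice $\eta=u(U/\omega-1)$ bounds the infimum from above. For $u\le1$ and $\gamma u<1$, we find
$$
1-u-\frac{vu^2}{1-\gamma u}\ \le\ \mathcal R\ \le\ 1-u-vu^2 .\tag{17}
$$
At the minimizer, stationarity under rescaling of $\eta$ gives $\mathcal R=1-u-\langle\eta,(1-bK)\eta\rangle$. Since $\|\eta\|^2=\kappa-1$ there,
$$
(1-\gamma u)(\kappa-1)\le1-u-\mathcal R .\tag{18}
$$

Direct integration gives the following values, where ${\rm Si}$ is the sine integral.

| Profile | $U$, up to a factor | $v$ | $\gamma$ |
|---|---|---|---|
| Constant density | $3-r^2$ | $1/84$ | $1/4$ |
| Tolman VII | $15-10r^2+3r^4$ | $191/8580$ | $5/16$ |
| $n=1$ polytrope | $1+\frac{\sin\pi r}{\pi r}$ | $\frac{3{\rm Si}(\pi)-{\rm Si}(3\pi)-\pi}{9\pi}<0.0262$ | $1/3$ |

Combining Eqs. (14) and (17), every nodeless star with $W\le W_{\rm Tol}$ satisfies
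$$
1-u-\frac{191}{8580}\,\frac{u^2}{1-5u/16}\ \le\ \frac{\alpha_0(1-2s)}{\alpha_A}\ \le\ 1-u .\tag{19}
$$
This holds at any compactness and scalar amplitude. The two sides differ by less than $0.033$ for all $u\le1$.

### C. Spontaneous Scalarization

For $\alpha_0=0$ the middle member of Eq. (19) vanishes. Together with Eq. (18), this shows that nodeless stars with $W\le W_{\rm Tol}$ have
$$
0.969<b\omega\le1,\qquad 1\le\kappa<1.045 .\tag{20}
$$
Thus $\omega$ stays within about 3% of $1/|\beta_0|$ on the scalarized branch, and it cannot determine the charge. The missing information comes from the virial theorem.

Define $g=(m^2+q^2)/Y^2-j^2$. Equation (4) gives
$$
(Yj)'=3P-g/2 .\tag{21}
$$
Since $Yj$ vanishes at the center and at infinity, integration yields $2sM_A=\int q^2dH+E_g$. Equations (9)–(11) give
$$
b\int q^2dH=bT\langle\alpha,K\alpha\rangle=T(\kappa\bar\alpha^2-\alpha_0\bar\alpha).
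$$
Combining the two, we obtain our second result.

**Result 2.** *Every star with $\alpha_A\ne0$, with or without nodes, satisfies*
$$
\frac{\kappa\alpha_A^2}{1-2s}-\alpha_0\alpha_A=b\left(2s-\frac{E_g}{M_A}\right).\tag{22}
$$
*For $\alpha_0=0$, this reads*
$$
\kappa\alpha_A^2+\sigma=2bs(1-2s),\qquad \sigma\equiv b(1-2s)\frac{E_g}{M_A}.\tag{23}
$$

For the class in Eq. (20), the energies $s$ and $E_g/M_A$ therefore fix $|\alpha_A|$ to within 2.3%, whatever the EoS.

We can also eliminate $E_g$. Appendix A proves that
$$
c_0\int m^2dH\le E_g\le\int m^2dH,\qquad c_0=\frac{20}{23}.\tag{24}
$$
Suppose that $\tilde P/\tilde\rho$ does not increase outward. Then neither does $m'/\tau$, so $m/M_A\ge x$. Equation (24) gives $\sigma\ge c_0u$.

For an upper bound, let
$$
\chi=\frac{\int\Phi\,dm}{M_A\Phi_s}=\frac{\int m^2dH}{M_A^2H_s},
$$
where the subscript denotes the surface value. This is the ratio of the mean potential to the surface potential, and it equals $10/7$ for a Newtonian Tolman VII star. Nodeless stars have $bTH_s\le u\le1$, so $\sigma\le\chi$.

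A nodeless star with $\alpha_0=0$, $W\le W_{\rm Tol}$ and nonincreasing $\tilde P/\tilde\rho$ thus lies in the band
$$
\frac{2bs(1-2s)-\chi}{1.045}\ \le\ \alpha_A^2\ \le\ 2bs(1-2s)-0.84 .\tag{25}
$$

### D. The Largest Scalar Charge

We now drop all assumptions on $W$ and on nodes. Using only $\kappa\ge1$ and $E_g\ge0$ in Eq. (22), we find
$$
\frac{\alpha_A^2}{1-2s}+b(1-2s)\le b+|\alpha_0\alpha_A| .
$$
The left side is at least $2\sqrt b\,|\alpha_A|$. This proves our third result.

**Result 3.** *Every star obeying Eq. (2) satisfies*
$$
|\alpha_A|\le\frac{b}{2\sqrt b-|\alpha_0|}\qquad\text{if }|\alpha_0|<2\sqrt b .\tag{26}
$$
*For $\alpha_0=0$,*
$$
\alpha_A^2\le2|\beta_0|\,s(1-2s)\le\frac{|\beta_0|}{4}.\tag{27}
$$

The bound improves when $\tilde P/\tilde\rho$ does not increase outward. For $\alpha_0=0$, the function $\alpha$ is an eigenvector of the nonnegative operator $K$ with eigenvalue $1/b$. Hence
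$$
u=b\langle1,K1\rangle\ge\bar\alpha^2/\|\alpha\|^2=1/\kappa ,
$$
and Eq. (23) gives $\kappa\alpha_A^2+c_0/\kappa\le b/4$. If $\alpha_A^2\ge c_0$, the left side is smallest at $\kappa=1$. If $\alpha_A^2<c_0$ and $b\ge8c_0$, then already $\alpha_A^2<b/4-c_0$. In both cases,
$$
\alpha_A^2\le\frac{|\beta_0|}{4}-\frac{20}{23}\qquad\text{for }|\beta_0|\ge\frac{160}{23}.\tag{28}
$$

Equation (27) cannot be improved by a constant factor. Appendix C constructs, for each $s_0\in(0,\frac12)$ and $\delta\in(0,1]$, exact solutions with $\alpha_0=0$ such that
$$
s\to s_0,\qquad \frac{\alpha_A^2}{b}\to\frac{2s_0(1-2s_0)}{\kappa_\delta}\qquad(b\to\infty).\tag{29}
$$
Here $\kappa_\delta\to1$ as $\delta\to0$, which proves optimality.

The solutions with small $\delta$ have a dense outer layer. Ordinary matter comes close to the bound as well. For $\delta=1$ the EoS is
$$
\tilde P=\rho_*he^{4h},\qquad \tilde\rho=\rho_*(1+3h)e^{4h},\qquad h\ge0,\tag{30}
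$$
with $\rho_*$ constant. Its squared sound speed is $(1+4h)/(7+12h)$, so it is stable and causal. It has $\kappa_1=\pi^4/96$, and at $s_0=\frac14$ its charge approaches more than 99% of $\frac12\sqrt{|\beta_0|}$.

## IV. Comparison with Earlier Results

### A. Scalar Charges vs Binding Energy

Take $\alpha_0\to0$. Equation (17) gives $1/\mathcal R=1+u+(1+v)u^2+O(u^3)$. At first order in the binding energy, Eqs. (7) and (13) give
$$
\alpha_A/\alpha_0=1+2(1+\beta_0)\Omega_A/M_A
$$
for every profile. This accounts for the exact first-order agreement between the two models of Ref. [6].

The coefficient of $\beta_0^2\Omega_A^2/M_A^2$ is $4(1+v)$. It equals $85/21$ for constant density and $8771/2145$ for Tolman VII, and both values agree with Ref. [6]. Result 1 shows that these two models enclose every profile between them, at all orders in $u$.

In the weak-field limit, the hypothesis on $W$ can be replaced by one on the EoS. Let the compactness tend to zero with $u=2\beta_0\Omega_A/M_A$ fixed. Appendix B shows that an adiabatic index $\Gamma\ge\Gamma_0\ge4/3$ implies $W_{\rm CD}\le W\le W_{\Gamma_0}$, where $W_{\Gamma_0}$ belongs to the polytrope.

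At given $\Omega_A/M_A$, the least and greatest charges in this class are therefore those of the constant density star and of the polytrope. These bounds are optimal because both stars belong to the class. For every EoS with $\Gamma\ge2$, Eq. (17) gives
$$
1-u-\frac{0.0262\,u^2}{1-u/3}\ \le\ \frac{\alpha_0}{\alpha_A}\ \le\ 1-u-\frac{u^2}{84}.\tag{31}
$$
The spread in $\alpha_A$ is below 1% for $u\le\frac12$. Scalarization sets in at a value of $u$ between $0.964$ and $\pi^2/10\simeq0.987$. Stiffness has also been proposed as the origin of the I-Love-Q relations [12].

### B. Scalar Charges vs Coupling

Setting $\kappa=\sigma=1$ in Eq. (23) gives the approximation
$$
\alpha_A^2\simeq2|\beta_0|s(1-2s)-1 .
$$
This is an ellipse in the $(s,\alpha_A)$ plane, with maximum $\frac12\sqrt{|\beta_0|-4}$ at $s=\frac14$. For the stars covered by Eq. (25), the rigorous counterpart is
$$
|\alpha_A|\le\tfrac12\sqrt{|\beta_0|-3.36},\tag{32}
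$$
and none of them can scalarize for $|\beta_0|\le3.36$.

Both expressions have the form of the numerical law $\frac12\sqrt{|\beta_0|-4.35}$ of Ref. [8]. In ours, the factor $\frac12$ comes from the maximum of $2s(1-2s)$. Pressure must support the star against the scalar force, but the same pressure reduces the trace that sources the field. We have proved that $\frac12$ is the optimal coefficient at large coupling. We have not proved that it is the slope at onset, which also depends on how $\sigma$ varies with the amplitude.

## V. Conclusion

We have shown that the scalar charge is a monotone functional of central condensation at fixed binding energies. This turns the two-model comparison of Ref. [6] into an all-orders bound for a class of stars. A virial identity extends the relation to the whole spontaneously scalarized branch and gives the optimal bound $|\alpha_A|\le\frac12\sqrt{|\beta_0|}$.

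Three limitations remain.

- Condition (2) can fail in the cores of the heaviest neutron stars.
- At finite compactness, our narrowest bounds use two relativistic energies. We have not proved the 1% accuracy found numerically in Ref. [6] with the single variable $\Omega_A/M_A$.
- We have not checked $W\le W_{\rm Tol}$ for tabulated EoSs. If it fails, Eqs. (17) and (18) still apply with the star's own $v$ and $\gamma$, provided $\gamma u<1$. Results 2 and 3 do not need it.

Natural next steps are a relativistic version of Appendix B and an extension to massive scalar fields, for which large $|\beta_0|$ remains of observational interest [7].

## Appendix A: Bound on the Virial Energy

The upper bound in Eq. (24) follows from the definition of $E_g$. For the lower bound, put $a=m/Y$, $B=Y^{-1}\int_0^\xi g\,d\xi$ and $J=\int j^2d\xi$. We must show that $\int a^2d\xi\ge\frac{23}3J$.

Equations (3) and (21) give $m=Tx+2Yj+YB$, so
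$$
a\ge2j+B .\tag{A1}
$$
It follows that $(YB)'=g\ge(a+j)(a-j)\ge(a+j)B$. Since $(a+j)/Y$ is bounded, Gronwall's inequality gives $B\ge0$. Hence $a\ge2j$ and $g\ge3j^2$.

From Eq. (4) and the definition of $B$,
$$
2P=2j-g\ge0,\qquad Yj'=2j-j^2-2g,\qquad YB'=g-(1+j)B .
$$
The second relation gives $Yj'\le j(2-7j)$, so $j\le2/7$.

Now apply $\int Yf'\,d\xi=-\int(1+j)f\,d\xi$ to $f=j^2$, $jB$ and $B^2$. Boundary terms vanish because $j=O(Y^{-2})$ and $B=O(Y^{-1})$ at infinity. Omitting $d\xi$, we find
$$
4\int jg=\int(5-j)j^2,\qquad 2\int gB=\int(2-j)jB+\int jg=\int(1+j)B^2 .
$$
We use $j\le2/7$ in three steps.

1. The first identity gives $\int jg\ge\frac{33}{28}J$.
2. Inserting $g\le2j$ into the second gives $\int(2+j)jB\ge\int jg$. Hence $\int jB\ge\frac{33}{64}J$.
3. The last equality gives $\frac97\int B^2\ge\frac{12}7\int jB+\int jg\ge\frac{33}{16}J$. Hence $\int B^2\ge\frac{77}{48}J$.

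Squaring Eq. (A1) and integrating, we obtain
$$
\int a^2\ge\left(4+\tfrac{33}{16}+\tfrac{77}{48}\right)J=\tfrac{23}{3}J .
$$

## Appendix B: Stiff Stars Are Less Condensed

Consider a Newtonian star of unit mass and finite radius. Assume that $\rho(p)$ is locally Lipschitz for $p>0$, with $0\le d\ln\rho/d\ln p\le1/\Gamma_0$ and $\Gamma_0\ge4/3$. In this appendix primes denote $d/dx$, and the structure equations are
$$
p'=-\frac{x}{4\pi r^4},\qquad (\ln r)'=\frac1{4\pi r^3\rho}.
$$
The density is nonincreasing, so $r/x^{1/3}$ is nondecreasing. Equation (8) then gives $W\ge x^{5/3}$.

Let the subscript 0 denote a unit-mass polytrope with adiabatic index $\Gamma_0$, and define
$$
\zeta=\ln\frac r{r_0},\qquad w=\ln\frac{r_0^3\rho_0}{r^3\rho},\qquad z=\ln\frac{r^4p}{r_0^4p_0},\qquad \Lambda=-(\ln p_0)'>0 .
$$
Then $\zeta'$ has the sign of $w$. Also $w\to0$ at the center and $z\to0$ at the surface. The structure equations give
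$$
z'=4\zeta'+\Lambda(1-e^{-z}),\qquad w'\le-3\zeta'-\frac{\Lambda}{\Gamma_0}(1-e^{-z}).
$$

Set $S=z+\Gamma_0\max(w,0)$, and suppose that $S<0$ at some point. While $S<0$ we have $z<0$, and there are two cases. If $w\le0$, then $S'=z'<0$. If $w>0$, then $S'\le(4-3\Gamma_0)\zeta'\le0$. So $z\le S$ stays below a negative constant up to the surface, which contradicts $z\to0$. Hence $S\ge0$ everywhere.

Wherever $w>0$, it follows that $w'\le(\Lambda/\Gamma_0)(e^{\Gamma_0w}-1)$. The function $\Lambda=O(x^{-1/3})$ is integrable at the center, so Gronwall's inequality gives $w\le0$ throughout. Thus $r_0/r$ is nondecreasing, and so is $W'/W_{\Gamma_0}'$. Since both profiles run from 0 to 1, we conclude that $W\le W_{\Gamma_0}$.

## Appendix C: Stars That Approach the Bound

Put $\epsilon=1/b$, $y=\alpha/\sqrt b$ and $\psi=\Phi-\Phi(0)$. Let $\theta(\xi)$ be the indicator function of $[1-\delta,1]$. We seek a star with surface at $\xi=1$ and
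$$
\tau=\epsilon k^2\theta\,e^{6\psi}Y^2,\qquad P=\epsilon Z\,e^{6\psi}Y^2,
$$
where $k$ is a constant and $Z$ is a function of $\xi$. The field and equilibrium equations become
$$
(Y^2y')'=-k^2\theta e^{6\psi}Y^2y,\qquad (Y^2\psi')'=-\epsilon e^{6\psi}Y^2(k^2\theta+6Z),
$$
$$
Z'=k^2\theta\,(\psi+y^2/2)',\qquad Y''=Y\left(2\epsilon Ze^{6\psi}-\epsilon y'^2-\psi'^2\right).
$$
These equations preserve the first relation in Eq. (4). Fix $y(0)=y_c>0$. The regular solution on $[0,1]$ depends smoothly on $(\epsilon,k,Z_c)$, where $Z_c=Z(0)$.

We impose $Z(1)=0$ and $\alpha_0=0$. The latter condition reads $y+Y^2y'H=0$ at $\xi=1$. The vacuum exterior gives $H=\ell^{-1}\,{\rm artanh}[\ell/(YY')]$, which is smooth in $\ell^2=m^2+q^2=Y^4(\psi'^2+\epsilon y'^2)$.

At $\epsilon=0$ we have $Y=\xi$ and $\psi=0$. The two conditions become
$$
\cos k\delta=k(1-\delta)\sin k\delta,\qquad Z_c=\tfrac12k^2\left[y_c^2-y(1)^2\right].
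$$
The first positive root $k$ is simple, so the Jacobian with respect to $(k,Z_c)$ is nonsingular. The implicit function theorem gives an exact solution for all sufficiently large $b$.

At $\epsilon=0$ we have $y>0$ on $[0,1]$, $Z>0$ on $[0,1)$ and $Z'(1^-)<0$. These properties persist for small $\epsilon$. Thus the solution is nodeless and obeys Eq. (2). Since $m,q\ge0$, both $Z$ and $\tilde P/\tilde\rho$ are nonincreasing.

As $b\to\infty$, the quantity $bT$ tends to a positive constant independent of $y_c$, while $b\int P\,d\xi$ tends to a positive multiple of $y_c^2$. A suitable $y_c$ therefore gives any limit $s_0\in(0,\frac12)$. Also $E_g/M_A=O(1/b)$. Equation (23) now yields Eq. (29), where $\kappa_\delta$ is the value of $\kappa$ at $\epsilon=0$.

As $\delta\to0$ we have $k^2\delta\to1$ and $y(1)/y_c\to1$, so $\kappa_\delta\to1$. For $\delta=1$ we have $k=\pi/2$ and $y\propto\sin(k\xi)/\xi$, so $\kappa_1=k^4/6=\pi^4/96$. In that case $h=Z/k^2$ equals $\psi+y^2/2$ up to a constant, at every $\epsilon$. Then $\tilde\rho-3\tilde P\propto e^{4h}$ and $\tilde P=h(\tilde\rho-3\tilde P)$, which is Eq. (30).
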